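\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\XX}{\mathcal X}\newcommand{\YY}{\mathcal Y}
\newcommand{\A}{\mathcal A}\newcommand{\C}{\mathcal C}
\newcommand{\UU}{\mathcal U}\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\zz}{\mathbb Z}\newcommand{\qq}{\mathbb Q}
\newcommand{\aaa}{\mathbb A}\newcommand{\pp}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\Ga}{\mathbb G_a}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Isom}{Isom}

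\begin{document}
\title{Algebraic stacks with a dense torus orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every characteristic, the normal algebraic stacks with affine diagonal and no additive subgroups in their stabilizers on which a torus of the same dimension acts with a dense orbit. The stabilizers need not be abelian, reduced or linearly reductive. In the smooth separated case the classifying object is a stacky fan whose rays carry filtrations of a finite Hopf algebra. This contains the classification of smooth toric Deligne--Mumford stacks by Fantechi, Mann and Nironi. In positive characteristic it produces families with continuous parameters.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A normal separated variety on which a torus acts with a dense orbit is described by a fan. Nothing has to be assumed about the orbit, since one can divide the torus by the kernel of the action. For stacks this is no longer possible, and the known classifications prescribe the open orbit in advance.

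Borisov, Chen and Smith \cite{BCS} attached a smooth Deligne--Mumford stack to a stacky fan. Fantechi, Mann and Nironi \cite[Theorem II]{FMN} proved that over $\mathbb C$ one obtains, up to torus factors, all smooth separated Deligne--Mumford stacks on which a Picard stack $T\times\B G$ acts with a dense open orbit isomorphic to itself. For orbifolds see also Iwanari \cite{Iw}. In characteristic zero, Gillam and Molcho \cite{GM} classified normal separated Deligne--Mumford torus embeddings by the data of Tyomkin \cite{Ty}. Geraschenko and Satriano \cite{GS} treated normal Artin torus embeddings with affine diagonal and linearly reductive stabilizers; a technical hypothesis of theirs was removed in \cite{AHR}. All the stacks in these classifications have diagonalizable stabilizers.

In this paper we only ask that an ordinary torus act with a dense orbit, and we do not assume tameness. A simple new example is $[\pp^1/\alpha_p]$, where $\alpha_p$ acts by translation and $\Gm$ by scaling. We work over an algebraically closed field $k$ of any characteristic.

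Our first result concerns smooth separated stacks. A \emph{filtered stacky fan} consists of a finite group scheme $\Gamma$ with a homomorphism to the torus, a simplicial fan $\Sigma$, and three pieces of data on each ray: a rational vector, a homomorphism $\varprojlim\mu_e\to\Gamma$, and a filtration of the Hopf algebra $\OO(\Gamma)$. They satisfy conditions of linear algebra listed in Definition \ref{def:fsf}.

\begin{mainthm}\label{thm:I}
Let $\XX$ be a smooth irreducible algebraic stack of finite type over $k$ with finite diagonal. Let a torus $T$ of dimension $\dim\XX$ act on $\XX$ with a dense orbit.
\begin{enumerate}
\item $\XX$ is the stack associated to a filtered stacky fan, which is unique up to isomorphism. Every filtered stacky fan occurs.
\item $\XX$ is the quotient of a smooth quasi-affine variety by some $\GL_r$.
\item If $\XX$ is Deligne--Mumford or tame, the filtrations are trivial and $[\XX/T]\cong[Z_\Sigma/H]$, where $Z_\Sigma$ is the Cox variety of $\Sigma$ and $H$ is a central product of $\Gamma$ and a torus. For the stacks of \cite[Theorem II]{FMN} this gives the presentation of \cite{BCS}.
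\end{enumerate}
\end{mainthm}

The filtrations have continuous parameters. For instance, in every positive characteristic they give a three-parameter family of smooth proper orbifolds with coarse space $\pp^2$ (Example \ref{ex:moduli}).

Our second result removes smoothness and separatedness. We call a normal stack \emph{weakly toric} if it has affine diagonal, no stabilizer contains $\Ga$, and a torus of the same dimension acts with a dense orbit. A \emph{tensor fan} is a complex of cones in which the usual lattice of each cone is replaced by the tensor category generated by one filtered representation (Definition \ref{def:tf}).

\begin{mainthm}\label{thm:II}
The category of weakly toric stacks with a base point in the dense orbit is equivalent to the category of tensor fans. The stack has finite diagonal if and only if its complex of cones embeds as a fan in the space of rational cocharacters of the torus.
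\end{mainthm}

All the stacks in the classifications cited above are weakly toric. We do not treat stabilizers containing $\Ga$, as in $[\pp^1/\Ga]$, or generic stabilizers of positive dimension.

As in \cite{GS}, we study the quotient $[\XX/T]$. We show that its normalization in the base point is an Artin fan in the sense of \cite{AW}. The tool that replaces \'etale slices is the flat local structure theorem of \cite{AHHLR}. Klyachko's description of toric vector bundles \cite{Kl} then turns vector bundles on $[\XX/T]$ into filtered representations, and we recover the stack from frame bundles, as in \cite{EHKV}. Our filtrations of $\OO(\Gamma)$ are graded analogues of Hopf orders \cite{La}.

Section 1 collects background and Section 2 defines weakly toric stacks. Section 3 constructs the Artin fan, and Section 4 gives the classification over one cone. We prove Theorem \ref{thm:II} in Section 5. Section 6 contains the proof of Theorem \ref{thm:I} and the examples.

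\section{Notations and background}

\subsection{Conventions}
A stack is a quasi-separated algebraic stack of finite type over $k$. Finite and affine morphisms are representable. A pointed morphism includes an isomorphism between the image of the base point and the base point. A torus $T$ has character lattice $M$ and cocharacter lattice $N$. We write $\mu_\infty$ for the diagonalizable group with character group $\qq/\zz$.

A \emph{filtration} of a finite-dimensional vector space $V$ is a family $F^aV=\bigoplus_{a'\ge a}V_{a'}$, $a\in\qq$, coming from some $\qq$-grading. The degrees that occur are its \emph{weights}. A homogeneous basis for such a grading is \emph{adapted}. A filtration is \emph{trivial} if its only weight is $0$.

\begin{lem}\label{lem:ext}
Let $\mathcal S$ be a normal stack, $\mathcal P\to\mathcal S$ a representable separated morphism, and $s$ a section over a dense open substack $\mathcal S^\circ$. Then $s$ extends uniquely to $\mathcal S$ in each of the following cases.
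\begin{enumerate}
\item[(a)] $\mathcal P\to\mathcal S$ is finite.
\item[(b)] The section extends after pullback along a finite surjection $\mathcal S'\to\mathcal S$ for which the preimage of $\mathcal S^\circ$ is dense.
\end{enumerate}
\end{lem}

\begin{proof}
The reduced closure of $s(\mathcal S^\circ)$ is finite over $\mathcal S$; in case (b) this holds because it is the image of $\mathcal S'$. It is also birational over $\mathcal S$, hence isomorphic to it.
\end{proof}

\subsection{Artin cones and Artin fans}\label{ss:cones}
A \emph{cone} $\sigma$ is a strictly convex polyhedral cone in a $\qq$-vector space which it spans. The dual space is $M_\sigma$. For a full lattice $L\subset M_\sigma$ put
\[
T_L=\Spec k[L],\qquad U_{\sigma,L}=\Spec k[\sigma^\vee\cap L],\qquad \A_{\sigma,L}=[U_{\sigma,L}/T_L].
\]
The stack $\A_{\sigma,L}$ is an \emph{Artin cone}. It is pointed by its open point.

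A \emph{$\sigma$-filtration} of $V$ is a family of filtrations $(F_\nu)_{\nu\in\sigma}$ such that
\[
F^a_\nu V=\bigoplus_{u(\nu)\ge a}V_u
\]
for some grading $V=\bigoplus_{u\in M_\sigma}V_u$. If the weights $u$ lie in $L$, the grading is a homomorphism $\lambda:T_L\to\GL(V)$, and $[(U_{\sigma,L}\times V)/T_L]$ is a vector bundle on $\A_{\sigma,L}$. We write $\gr V$ for its fiber at the closed point, and $\LL_u$ for the line bundle of weight $u$.

This is an equivalence between $\sigma$-filtered spaces with weights in $L$ and vector bundles on $\A_{\sigma,L}$ \cite{Kl}. It holds in any characteristic: graded projective modules over $k[\sigma^\vee\cap L]$ are graded free, and a nonzero map $V_u\to V'_{u'}$ extends to $U_{\sigma,L}$ exactly when $u'-u\in\sigma^\vee$. Applying it to line bundles with sections, one sees that pointed morphisms $\A_{\sigma,L}\to\A_{\sigma',L'}$ correspond to linear maps $\sigma\to\sigma'$ which pull $L'$ back into $L$.

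A \emph{complex} $\Sigma$ is a finite nonempty collection of cones glued linearly along faces, closed under taking faces, in which any two cones meet in one common face. Its support is $|\Sigma|$. Given lattices $L_\sigma$ compatible with restriction to faces, the Artin cones glue to an \emph{Artin fan}. It has affine diagonal, because the intersection of two of these Artin cones is affine over each.

\subsection{Two results on algebraic stacks}
The next theorem follows by applying \cite[Theorems 1.4 and 1.5]{AHHLR} to the representable syntomic morphism $\B S\to\B H$, and then \cite[Theorem 1.1]{AHR} to the resulting stack.

\begin{thm}\label{thm:flat}
Let $\YY$ be a stack with affine diagonal, $z$ a $k$-point with stabilizer $H$, and $S\subset H$ a torus. There are an affine $S$-scheme $W$ of finite type, a fixed point $w\in W(k)$, and a flat affine morphism $([W/S],w)\to(\YY,z)$ whose restriction over $\B H$ is $\B S\to\B H$.
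\end{thm}

\begin{thm}[{\cite[Theorem C]{Ry}}]\label{thm:push}
Let $\UU'\subset\YY'$ be an open substack and $\UU'\to\UU$ an \'etale morphism. The pushout $\YY$ exists as a stack and commutes with base change. The morphism $\UU\to\YY$ is an open immersion, and $\YY'\to\YY$ is \'etale. The preimage of $\UU$ is $\UU'$, and $\YY'\to\YY$ is an isomorphism over the reduced complement of $\UU$.
\end{thm}

\section{Definition of weakly toric stacks}

An action of $T$ on a stack $\XX$ amounts to a morphism $\YY=[\XX/T]\to\B T$ with fiber $\XX$.

\begin{defn}
A \emph{weakly toric stack} is a normal irreducible stack $\XX$ with affine diagonal, together with an action of a torus $T$ and a point $x\in\XX(k)$, such that
\begin{enumerate}
\item $\dim T=\dim\XX$ and the orbit of $x$ is dense;
\item no stabilizer of a $k$-point contains $\Ga$.
\end{enumerate}
A \emph{morphism} is a homomorphism of tori together with an equivariant pointed morphism of stacks. An \emph{orbit stack} is a weakly toric stack with trivial torus.
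\end{defn}

Translation by $T$ shows that the isomorphism class does not depend on $x$. If $\XX$ has finite diagonal, then (2) is automatic, and any torus acting with a dense orbit has a subtorus satisfying (1).

The quotient $\YY=[\XX/T]$, pointed by the image $y$ of $x$, is an orbit stack. Conversely, a $T$-torsor over an orbit stack, trivialized at $y$, is weakly toric. Let $\Gamma$ be the stabilizer of $y$ and $\pi:\Gamma\to T$ the induced homomorphism. The residual gerbe $\B\Gamma$ is locally closed and dense in $\YY$, hence open. Since $\dim\YY=0$, the group scheme $\Gamma$ is finite. By density, morphisms of weakly toric stacks have no nontrivial automorphisms, so we may regard these stacks as an ordinary category.

\section{The canonical Artin fan}

In this section $(\YY,y)$ is an orbit stack. We construct a finite cover of $\YY$ by an Artin fan, and one \'etale chart of $\YY$ for each cone.

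\begin{lem}\label{lem:cover}
Let $z\in\YY(k)$. There is a flat affine morphism $g:[W/S]\to\YY$, with $W$ affine and nonempty and $S$ a torus, with the following property. Each irreducible component of $[W/S]$ receives a finite surjection from an Artin cone $\A'$ such that $\A'\to\YY$ is pointed, is quasi-finite, and sends the closed point to $z$.
\end{lem}

\begin{proof}
Let $H$ be the stabilizer of $z$. It contains no $\Ga$, so $S=H^0_{\rm red}$ is a torus, and $H/S$ is finite. Take $g$ and $w$ as in Theorem \ref{thm:flat}. After inverting an invariant function, every irreducible component $W'$ of $W$ contains $w$.

The quasi-finite locus of $g$ is open and contains $w$, so it meets $W'$. By flatness $W'$ dominates $\YY$. Thus a dense open substack of $[W'/S]$ is representable and quasi-finite over $\B\Gamma$. This means that $W'$ has a dense orbit $Sw'$ with finite stabilizer. It follows that $w$ is the only closed orbit, and hence that $g$ is quasi-finite everywhere. The normalization $U$ of $W'$ in the orbit map $S\to Sw'$ is an affine toric variety with torus $S$ and with a fixed point. Take $\A'=[U/S]$.
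\end{proof}

Let $f:\A\to\YY$ be the normalization of $\YY$ in the finite cover $\Spec k\to\B\Gamma$. It is finite and surjective, and $\A$ is an orbit stack whose open point has trivial stabilizer. By Lemma \ref{lem:ext}(a), a pointed morphism of orbit stacks lifts uniquely to these normalizations.

\begin{prop}\label{prop:fan}
The stack $\A$ is an Artin fan.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:cover} to a $k$-point $z$ of $\A$. The morphism $\A'\to\A$ is affine, quasi-finite and birational, so it is an open immersion by Zariski's main theorem. Thus each $k$-point is the closed point of an open Artin cone, and finitely many of these cover $\A$. The intersection of two of them is affine over each, so it corresponds to a face of each. The identifications are linear by \S\ref{ss:cones}.
\end{proof}

We write $\Sigma$ for the complex of $\A$, and $\A_\sigma\subset\A$ for the Artin cone of $\sigma\in\Sigma$. The group $\Gamma(k)$ acts on $\A$ over $\YY$, and hence on $\Sigma$. Let $\Gamma_\sigma\subset\Gamma$ be the open subgroup whose $k$-points map $\sigma$ to itself.

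Each $\gamma\in\Gamma(k)$ has a closed fixed locus in $\A$, computed after smooth base change to a scheme over $\YY$. The \emph{inertia group} $I_\sigma$ consists of those $\gamma$ whose fixed locus contains the closed point of $\A_\sigma$. Since fixed loci are closed,
\begin{equation}\label{eq:inertia}
I_\tau\subset I_\sigma\subset\Gamma_\sigma(k)\qquad\text{for every face $\tau$ of $\sigma$.}
\end{equation}
For an open subgroup $\Delta\subset\Gamma$, let $\YY_\Delta$ be the normalization of $\YY$ in $\B\Delta$.

\begin{lem}\label{lem:etale}
The fibers of $|\A|\to|\YY_\Delta|$ are the $\Delta(k)$-orbits. If $I_\sigma\subset\Delta(k)$, then $\YY_\Delta\to\YY$ is \'etale along the image of $\A_\sigma$.
\end{lem}

\begin{proof}
Let $Z\to\YY$ be smooth with $Z$ affine, and let $P$ and $Z_\Delta$ be the pullbacks of $\A$ and $\YY_\Delta$. The finite morphism $P/\Delta(k)\to Z_\Delta$ is generically radicial and has normal target. It is therefore a universal homeomorphism, which gives the first claim.

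By \eqref{eq:inertia} and \cite[V, 2.2]{SGA1}, the morphism $P/\Delta(k)\to P/\Gamma(k)$ is \'etale at the points coming from $\A_\sigma$. Its \'etale locus descends along the universal homeomorphism $P/\Gamma(k)\to Z$ to a separated \'etale $Z$-scheme. This scheme agrees generically with $Z_\Delta$, so it is the corresponding open subscheme of $Z_\Delta$ by Zariski's main theorem.
\end{proof}

The \emph{chart} $\YY_\sigma$ is the image of $\A_\sigma$ in $\YY_{\Gamma_\sigma}$. By the lemma it is open and has preimage $\A_\sigma$. So it is an orbit stack with group $\Gamma_\sigma$ and Artin fan $\A_\sigma$. The charts form an \'etale cover of $\YY$. Since normalization commutes with \'etale base change,
\begin{equation}\label{eq:base}
\YY_\sigma\times_\YY\A=\coprod_{\gamma\in\Gamma/\Gamma_\sigma}\A_{\gamma\sigma}.
\end{equation}
If $\Gamma(k)$ acts trivially on $\Sigma$, the charts are open substacks of $\YY$.

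\section{Orbit stacks and filtered representations}

In this section we classify the orbit stacks whose Artin fan is an Artin cone.

\subsection{The stack of a filtered representation}
Let $\Gamma$ be a finite group scheme, and let $\Gamma(k)$ act linearly on a cone $\sigma$. We denote by $\Rep_\sigma(\Gamma)$ the tensor category of finite-dimensional representations of $\Gamma$ with a $\sigma$-filtration satisfying
\[
\gamma F_\nu=F_{\gamma\nu}\qquad(\gamma\in\Gamma(k),\ \nu\in\sigma).
\]
No condition is imposed on the identity component $\Gamma^0$. A subobject or quotient is \emph{strict} if it defines a subbundle or quotient bundle on $\A_{\sigma,L}$ for large $L$. Let $\langle V\rangle$ be the smallest full subcategory which contains $V$ and the unit and is closed under isomorphisms, sums, tensor products, duals, strict subobjects and strict quotients.

We call $V$ \emph{faithful} if $\Gamma\to G:=\GL(V)$ is a closed immersion and the weights span $M_\sigma$. For such $V$, let $L$ be the lattice generated by the weights, and let $\lambda:T_L\hookrightarrow G$ split the filtration. Let $\OO(G)_{\sigma^\vee}$ be the sum of the weight spaces with weights in $\sigma^\vee$ for right translation by $\lambda$. With $\Gamma$ acting by right translation, put
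\[
Z(V)=\Spec\bigl(\OO(G)^\Gamma\cap\OO(G)_{\sigma^\vee}\bigr),\qquad \YY(V)=[Z(V)/G].
\]
Let $I(V)$ be the group of $\gamma\in\Gamma(k)$ which act on $\gr V$ as an element of $T_L$. It depends only on $\langle V\rangle$.

\begin{prop}\label{prop:YV}
Let $V$ be faithful. Then $\YY(V)$ is an orbit stack with group $\Gamma$, Artin fan $\A_{\sigma,L}$ and inertia group $I_\sigma=I(V)$. If $\Delta\subset\Gamma$ is open and $\tau$ is a $\Delta(k)$-stable face, then $\YY(V|_{\tau,\Delta})$ is the image of $\A_\tau$ in $\YY(V)_\Delta$.
\end{prop}

\begin{proof}
The ring $B=\OO(G)_{\sigma^\vee}$ is the coordinate ring of the normal variety $P=G\times^{T_L}U_{\sigma,L}$. This is the frame bundle of $V$ over $\A_{\sigma,L}$, and it contains $G$ as a dense open subset. A filtration of $V$ induces one on every representation of $G$, independently of the splitting, and $B=\bigcap_\nu F^0_\nu\OO(G)$. Hence $\Gamma(k)$ preserves $B$.

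Let $q$ be the order of $\Gamma^0$. The $q$-th power of any function on $G$ is $\Gamma^0$-invariant. So the ring $R_0$ of $q$-th powers of elements of $B^{\Gamma(k)}$ is a finitely generated subalgebra of $\OO(G)^\Gamma$, and $B$ is finite over it. As $B$ is normal, $B\cap\OO(G)^\Gamma$ is the integral closure of $R_0$ in $k(G/\Gamma)$. Therefore $Z(V)$ is a normal variety, it contains $G/\Gamma$ as a dense open subset, and $P$ is its normalization in $G$.

Thus $[P/G]=\A_{\sigma,L}$ is the normalization of $\YY(V)$ in its open point. In particular every stabilizer of $\YY(V)$ contains a torus of finite index, so it contains no $\Ga$. The element $\gamma$ acts on the closed orbit $G/\lambda(T_L)$ of $P$ by right multiplication by $\gr\gamma$, which gives $I_\sigma=I(V)$. The last assertion follows from the same description by integral closure, since $\Spec\OO(G)_{\tau^\vee}$ is the preimage of $\A_\tau$ in $P$.
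\end{proof}

\subsection{Reconstruction from vector bundles}
Let $\YY$ be an orbit stack whose Artin fan is an Artin cone $\A=\A_{\sigma,L}$. For a vector bundle $\EE$ on $\YY$, the fiber $\EE_y$ is a representation of $\Gamma$, and $f^*\EE$ gives it a $\sigma$-filtration. Since $\Gamma(k)$ acts on $\A$ over $\YY$, we obtain an object $\omega(\EE)\in\Rep_\sigma(\Gamma)$.

\begin{thm}\label{thm:local}
There is a faithful $V\in\Rep_\sigma(\Gamma)$ with $\YY\cong\YY(V)$. For every faithful $V$, the functor $\omega$ is an equivalence from vector bundles on $\YY(V)$ to $\langle V\rangle$.
\end{thm}

\begin{proof}
\emph{A finite flat cover.} Apply Lemma \ref{lem:cover} to the closed point of $\YY$. Each $\A'\to\YY$ lifts to an affine, quasi-finite, birational morphism $\A'\to\A$, which is an open immersion. The closed point of $\A$ is the only point above the closed point of $\YY$, so $\A'=\A$. Hence every component of $[W/S]$ is finite over $\YY$. So $g$ is finite, flat and surjective.

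\emph{An affine frame bundle.} Let $\mathcal F$ be the sum of $\OO$ and the line bundles on $[W/S]$ given by a basis of characters of $S$, and put $\EE=g_*\mathcal F$. Let $K$ be the kernel of the action of a stabilizer of $\YY$ on the fiber of $\EE$. Then $K$ acts trivially on the fiber of $g$, so it lies in a stabilizer of $[W/S]$. Since $g^*\EE\to\mathcal F$ is surjective, $K$ is trivial.

So the frame bundle $Z$ of $\EE$ is an algebraic space. Its finite cover $Z\times_\YY[W/S]$ is the quotient of an affine scheme by a free action of $S$, and is therefore affine. By Chevalley's theorem $Z$ is affine.

\emph{Reconstruction.} Put $V=\omega(\EE)$ and $G=\GL(V)$, so that $\YY=[Z/G]$. As $\YY$ and $\A$ are representable over $\B G$, the object $V$ is faithful and its weights generate $L$. The variety $Z$ is normal with open orbit $G/\Gamma$, and $Z\times_\YY\A=\Spec\OO(G)_{\sigma^\vee}$ is finite over it. Therefore $\OO(Z)=k(G/\Gamma)\cap\OO(G)_{\sigma^\vee}$, that is, $Z=Z(V)$.

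\emph{Vector bundles.} Lemma \ref{lem:ext}(b), applied to $f$ and the total space of $\mathcal Hom(\EE,\EE')$, shows that $\omega$ is fully faithful. Applied to Grassmann bundles, it shows that the essential image is closed under strict subobjects and quotients. The image contains $V$, hence $\langle V\rangle$. Conversely, since $Z(V)$ is affine, every vector bundle is a quotient of the bundle attached to a representation of $G$. Every such representation is a subquotient of a sum of tensor products of copies of $V$ and $V^\vee$.
\end{proof}

\section{Weakly toric stacks versus tensor fans}

We now glue the charts and prove Theorem \ref{thm:II}.

\begin{defn}\label{def:tf}
A \emph{tensor fan} consists of
\begin{itemize}
\item a torus $T$, a finite group scheme $\Gamma$ and a homomorphism $\pi:\Gamma\to T$;
\item a complex $\Sigma$ with an action of $\Gamma(k)$, and an invariant map $\beta:|\Sigma|\to N_\qq$ which is linear on cones;
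\item for each cone $\sigma$, a subcategory $\C_\sigma\subset\Rep_\sigma(\Gamma_\sigma)$ of the form $\langle V_\sigma\rangle$ with $V_\sigma$ faithful.
\end{itemize}
For all cones $\sigma$ and faces $\tau\subset\sigma$ we require:
\begin{enumerate}
\item[(T1)] each $\gamma\in\Gamma(k)$, acting on $\Gamma$ by conjugation, carries $\C_\sigma$ to $\C_{\gamma\sigma}$;
\item[(T2)] $V_\sigma$ and $V_\tau$ generate the same subcategory of $\Rep_\tau(\Gamma_\sigma\cap\Gamma_\tau)$;
\item[(T3)] $I(V_\tau)\subset\Gamma_\sigma(k)$;
\item[(T4)] for $u\in M$, the line $k_u$ with character $\pi^*u$ and weight $u\circ\beta$ lies in $\C_\sigma$.
\end{enumerate}
A \emph{morphism} consists of homomorphisms $\psi:T\to T'$ and $\theta:\Gamma\to\Gamma'$, and a $\theta$-equivariant map $s:|\Sigma|\to|\Sigma'|$ sending cones linearly into cones, such that
\[
\pi'\theta=\psi\pi,\qquad \beta's=\psi\beta,\qquad (\theta,s)^*\C'_{\sigma'}\subset\C_\sigma .
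\]
Here $\sigma'$ is the smallest cone containing $s(\sigma)$.
\end{defn}

If $\Gamma(k)$ acts trivially on $\Sigma$, conditions (T1) and (T3) are automatic. If $\Gamma=1$, the category $\C_\sigma$ amounts to its lattice of weights; for fans these are the data of \cite{Ty,GM}.

\begin{thm}\label{thm:main}
Taking the complex of the canonical Artin fan and the vector bundles on the charts defines an equivalence from weakly toric stacks to tensor fans.
\end{thm}

\begin{proof}
In Steps 1--3 the torus is trivial.

\emph{Step 1: the functor.} Theorem \ref{thm:local} gives $\YY_\sigma=\YY(V_\sigma)$, and (T1) holds by functoriality. By Proposition \ref{prop:YV}, the restrictions of $V_\sigma$ and $V_\tau$ in (T2) define the same stack, namely the image of $\A_\tau$ in $\YY_{\Gamma_\sigma\cap\Gamma_\tau}$. This gives (T2), and \eqref{eq:inertia} gives (T3).

A morphism $\YY\to\YY'$ induces $\theta$ and lifts to the Artin fans, which gives an equivariant map $s$. By Lemma \ref{lem:ext}(a) it also lifts to $\YY_\sigma\to\YY'_{\sigma'}$. Pulling back vector bundles gives $(\theta,s)^*\C'_{\sigma'}\subset\C_\sigma$.

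\emph{Step 2: full faithfulness.} Let $(\theta,s)$ be a morphism of tensor fans. The lattices of the Artin fans are generated by weights, so $s$ defines a morphism $\A(s):\A\to\A'$. Any morphism inducing $(\theta,s)$ restricts to $\B\theta$ on $\B\Gamma$ and pulls back to $f'\circ\A(s)$ on $\A$. Lemma \ref{lem:ext}(b), applied to $\Isom$, shows that it is unique.

For existence, write $\YY'_{\sigma'}=[Z(V')/G']$. The object $(\theta,s)^*V'\in\C_\sigma$ is a vector bundle on $\YY_\sigma$, and so defines $\YY_\sigma\to\B G'$. The affine morphism
\[
\YY_\sigma\times_{\B G'}\YY'_{\sigma'}\longrightarrow\YY_\sigma
\]
has a section over $\B\Gamma_\sigma$ given by $\theta$. After pullback to $\A_\sigma$ this section extends, by means of $\A(s)$. By Lemma \ref{lem:ext}(b) we obtain $g_\sigma:\YY_\sigma\to\YY'$.

By \eqref{eq:base} and the equivariance of $s$, the pullback of $g_\sigma$ to $\YY_\sigma\times_\YY\A$ is that of $f'\circ\A(s)$. On $\YY_\sigma\times_\YY\YY_\tau$, for any two cones, the morphisms $g_\sigma$ and $g_\tau$ are canonically isomorphic over $\B\Gamma$, and this isomorphism extends after pullback along $f$. So it extends, again by Lemma \ref{lem:ext}(b). The cocycle condition holds by density, and the $g_\sigma$ descend to $\YY$.

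\emph{Step 3: essential surjectivity.} We use induction on the number of cones. If $\Sigma=\{0\}$, take $\B\Gamma$. Otherwise choose a maximal cone $\sigma$. Let $\UU$ realize the tensor fan obtained by removing the orbit of $\sigma$, and let $\UU'$ be the complement of the closed point in $\YY(V_\sigma)$.

For a proper face $\tau\subset\sigma$ put $\Delta=\Gamma_\sigma\cap\Gamma_\tau$. By Proposition \ref{prop:YV}, (T2) and Step 2, the corresponding chart of $\UU'$ is
\[
\YY(V_\sigma|_{\tau,\Delta})\cong\YY(V_\tau|_{\tau,\Delta})=\YY(V_\tau)_\Delta .
\]
Step 2 also gives a morphism $\UU'\to\UU$. On this chart it is $\YY(V_\tau)_\Delta\to\YY(V_\tau)\to\UU$, which is \'etale by (T3) and Lemma \ref{lem:etale}. An \'etale morphism with separated diagonal which is generically representable is representable, so $\UU'\to\UU$ is representable.

Let $\YY$ be the pushout of $\UU\leftarrow\UU'\subset\YY(V_\sigma)$ given by Theorem \ref{thm:push}. It is normal, contains $\B\Gamma$ as a dense open substack, and has no $\Ga$ in its stabilizers. Let $\A$ be its normalization in the open point. By base change, $\A$ is obtained from the Artin fan of $\UU$ by attaching one copy of $\A_\sigma$ along the boundary of each cone $\gamma\sigma$. So $\A$ is an Artin fan with complex $\Sigma$, compatibly with the action of $\Gamma(k)$.

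The morphism $\A\times_\YY\A\to\A\times\A$ is affine, because its first projection is finite and $\A$ has affine diagonal. By Chevalley's theorem $\YY$ has affine diagonal, so it is an orbit stack. The same theorem shows that $\YY(V_\sigma)\to\YY$ is affine, since $\A_\sigma\to\YY$ is. Zariski's main theorem now identifies $\YY(V_\sigma)$ with the chart $\YY_\sigma$. By (T1), the tensor fan of $\YY$ is the given one.

\emph{Step 4: the torus.} A line bundle on $\YY$ trivialized at $y$ gives a character of $\Gamma$ and an invariant function on $|\Sigma|$, linear on cones. By Theorem \ref{thm:local} and the descent argument of Step 2, these determine the line bundle, and such a pair occurs exactly when it defines an object of every $\C_\sigma$. Hence $T$-torsors trivialized at $y$ correspond to pairs $(\pi,\beta)$ satisfying (T4). A morphism of orbit stacks lifts to a pointed $\psi$-equivariant morphism of torsors exactly when $\pi'\theta=\psi\pi$ and $\beta's=\psi\beta$, and the lift is unique.
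\end{proof}

The next proposition completes the proof of Theorem \ref{thm:II}.

\begin{prop}\label{prop:sep}
A weakly toric stack $\XX$ has finite diagonal if and only if $\beta$ is injective. In that case $\Sigma$ is a fan in $N_\qq$, the group $\Gamma(k)$ acts trivially on it, and the coarse space of $\XX$ is the toric variety with fan $\Sigma$ and torus $T/\pi(\Gamma)$.
\end{prop}

\begin{proof}
The diagonal of $\XX$ is affine, so it is finite exactly when $\XX$ is separated. This holds exactly when the finite cover $\XX\times_\YY\A$ is separated. That cover contains $T$ as a dense open substack, and in the valuative criterion it suffices to use generic points in $T$.

Let $R$ be a discrete valuation ring over $k$ with fraction field $K$. The extensions of $t\in T(K)$ to $R$-points of the cover correspond to the lattice points $\nu\in|\Sigma|$ for which $\beta(\nu)$ is the valuation of $t$. So the cover is separated exactly when $\beta$ is injective.

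In that case $\Gamma(k)$ acts trivially, since $\beta$ is invariant. The part of $\XX$ over $\YY_\sigma$ is the quotient of an affine scheme by a proper action of $\GL(V_\sigma)$. Its coarse space is the spectrum of its ring of functions $\bigoplus_u\Hom(k_0,k_u)$. This ring is spanned by the $u\in\sigma^\vee\cap M$ with $\pi^*u$ trivial.
\end{proof}

\section{Smooth weakly toric stacks versus stacky fans}

In this section we make the categories of rays explicit. We then show that they determine a smooth stack, and find which collections of them occur.

\subsection{Ray data}
For a homomorphism $\varphi:\mu_\infty\to\Gamma$ and $c,c'\in\qq/\zz$, let $\OO(\Gamma)_{c,c'}$ be the space of functions with
\[
h\bigl(\varphi(\zeta)\gamma\varphi(\zeta')\bigr)=\zeta^c\,h(\gamma)\,\zeta'^{c'}.
\]

\begin{defn}
A \emph{ray datum} $\delta=(F,\varphi)$ consists of a filtration $F$ of $\OO(\Gamma)$ and a homomorphism $\varphi:\mu_\infty\to\Gamma$ such that:
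\begin{enumerate}
\item[(R1)] the structure maps of the Hopf algebra $\OO(\Gamma)$ and the map $\varphi^*$ are filtered, where $k$ and $\OO(\mu_\infty)$ have weight $0$;
\item[(R2)] the weights of $F$ on $\OO(\Gamma)_{c,c'}$ are congruent to $c'-c$ modulo $\zz$.
\end{enumerate}
We identify $(F,\varphi)$ with $(F,\varphi')$ if $\varphi^*=\varphi'^*$ on $F^0$. A filtered representation $V$ is \emph{admissible} if $V\to V\otimes\OO(\Gamma)$ is filtered and $\varphi$ acts on each $\gr^aV$ by the character $a\bmod\zz$.
\end{defn}

By (R1), the decomposition into the $\OO(\Gamma)_{c,c'}$ is compatible with $F$. Admissibility is unchanged by the identification. Elements of $F^{>0}$ are nilpotent, so $\Gamma(k)$ preserves the filtration of an admissible representation.

Write $V(a)$ for $V$ with all weights increased by $a$. For $a\in\qq$ put
\[
R_a=\Bigl(\bigoplus_{c'}\OO(\Gamma)_{a,c'}\Bigr)(a),\qquad E_a=\bigoplus_{a-1<a'\le a}R_{a'},
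\]
with $\Gamma$ acting by right translation. These are admissible by (R1) and (R2). The representation underlying $E_a$ is $\OO(\Gamma)$; we denote its filtration by $F^{[a]}$.

Let $\rho$ be a ray. Once a nonzero $b\in\rho$ is chosen, we describe objects of $\Rep_\rho(\Gamma)$ by the single filtration $F_b$.

\begin{prop}\label{prop:ray}
Taking admissible representations is a bijection from pairs $(b,\delta)$, where $0\ne b\in\rho$ and $\delta$ is a ray datum, to subcategories $\langle V\rangle\subset\Rep_\rho(\Gamma)$ with $V$ faithful.
\end{prop}

\begin{proof}
\emph{From a ray datum to a category.} Admissible representations are closed under the operations that define $\langle\,\cdot\,\rangle$. Let $V$ be admissible. Choose an adapted basis $v_i$ of $\varphi$-eigenvectors, of weights $a_i$, with dual basis $\xi_i$. The map
\begin{equation}\label{eq:embed}
V\longrightarrow\bigoplus_iR_{a_i},\qquad v\longmapsto\bigl(\gamma\mapsto\xi_i(\gamma v)\bigr)_i
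\end{equation}
is a morphism. It has the filtered linear left inverse $(h_i)\mapsto\sum h_i(1)v_i$, so it is a strict injection. Hence the admissible representations form the category generated by the faithful object $k(1)\oplus\bigoplus_{0\le a<1}R_a$.

This category determines $b$, because $k(a)$ is admissible exactly when $a\in\zz$. It also determines $F$:
\begin{equation}\label{eq:F}
F^w=\operatorname{span}\{\gamma\mapsto\xi(\gamma v)\ :\ V\text{ in the category},\ v\in F^aV,\ \xi\in F^{w-a}V^\vee\}.
\end{equation}
Indeed, one inclusion holds because coactions are filtered. For the other, take $V=R_a$ and let $\xi$ be evaluation at $1$. Finally, the action of $\varphi$ on all $\gr V$ determines $\varphi^*$ on $F^0$. So the map in the statement is injective.

\emph{Construction of $b$ and $\varphi$.} Let $\C=\langle V_0\rangle$ with $V_0$ faithful, and write $\YY=\YY(V_0)=[Z/G]$. The normal variety $Z$ consists of the open orbit $Gz=G/\Gamma$ and one orbit $Z_0$ of codimension one, so it is smooth. Put $D=[Z_0/G]$ and choose $b$ so that $\omega(\OO(D))=k(1)$.

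Take a nonzero lattice point $\nu=eb$ of $\rho$; then $e$ is a positive integer. The cocharacter $\kappa=\lambda\circ\nu$ fixes $z_0=\lim_{t\to0}\kappa(t)z\in Z_0$ and acts on the normal line there with weight $e$. Choose $\kappa$-eigenfunctions on $Z$ which restrict to regular parameters of $Z_0$ at $z_0$. The component $C$ through $z_0$ of their zero locus is a $\kappa$-stable affine curve, smooth at $z_0$ and transverse to $Z_0$. So $C\cong\aaa^1$, with $\Gm$ acting with weight $e$. After translating $C$ and conjugating $\kappa$ by an element of $G(k)$, we may assume that $1\in C$ is $z$. Then $\kappa(\mu_e)\subset\Gamma$, and we let $\varphi$ be the composite $\mu_\infty\to\mu_e\to\Gamma$.

The pullback to $[C/\Gm]$ of a vector bundle on $\YY$ is given by a grading $V=\bigoplus V_i$ of its fiber at $z$, and $\varphi$ acts on $V_i$ by $i/e$. Consider the pointed morphism $[\aaa^1/\Gm]\to[C/\Gm]\to\YY$ given by the $e$-th power map. It lifts to the Artin fan, and it corresponds to $eb$ because $D$ pulls back with multiplicity $e$. Hence the grading splits $F_b$, and $V_i$ has weight $i/e$. So on every object of $\C$, the group $\mu_\infty$ preserves the filtration and acts on $\gr^a$ by $a\bmod\zz$.

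\emph{Construction of $F$.} Define $F$ by \eqref{eq:F}, using $\C$. Matrix coefficients of strict subobjects and quotients are coefficients of the ambient object of the same weight. So $F^w$ is spanned by the monomials of weight at least $w$ in the coefficients of $V_0$ and $V_0^\vee$ in an adapted basis. These coefficients generate $\OO(\Gamma)$. Those of positive weight vanish on $\Gamma(k)$ and are therefore nilpotent. Thus $F^w=0$ for large $w$, and $F$ is a filtration.

The formulas for the coefficients of a tensor product, a product of matrices, the identity and a dual show that the Hopf structure is filtered. The property of $\varphi$ proved above gives the rest of (R1), and (R2). It also shows that all objects of $\C$ are admissible.

It remains to see that $R_a\in\C$. Each step of its filtration is spanned by functions $\gamma\mapsto\xi(\gamma v)$, where $V\in\C$ and $\xi\in F^{-a'}V^\vee$ is a $\varphi$-eigenvector of character $-a$, with $a'\equiv a\bmod\zz$. Twisting $V$ by the integer $a-a'$, we may assume $a'=a$. Then $\xi$ defines a morphism $V\to R_a$. By \eqref{eq:F}, a finite sum of such morphisms is surjective on every step of the filtration. So $R_a$ is a strict quotient of an object of $\C$.
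\end{proof}

\begin{lem}\label{lem:push}
Let $\YY$ correspond to $(b,\delta)$. Let $L$ contain the lattice of its Artin fan, and let $f_L:\A_{\rho,L}\to\YY$ be the induced morphism. For $u\in L$, the sheaf $f_{L*}\LL_u$ is the vector bundle $E_{u(b)}$. This identification is the identity on the common generic fiber $\OO(\Gamma)$.
\end{lem}

\begin{proof}
Put $a=u(b)$. The sheaf is coherent and torsion free. It is therefore locally free, since $\YY$ is smooth and has no point of codimension two. By adjunction it represents the functor $V\mapsto F^{-a}V^\vee$ on admissible representations.

Evaluation at $1$ identifies $\Gamma$-maps $V\to\OO(\Gamma)$ with linear forms $\xi$. Write $\xi=\sum\xi_{a'}$, where $a-1<a'\le a$ and $\xi_{a'}$ has $\varphi$-character $-a'$. The map $V\to E_a$ is filtered exactly when $\xi_{a'}\in F^{-a'}V^\vee$ for all $a'$. The weights on the eigenspace containing $\xi_{a'}$ lie in $-a'+\zz$, and $-a'$ is the least such number that is at least $-a$. So the condition is $\xi\in F^{-a}V^\vee$, and $E_a$ represents the same functor.
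\end{proof}

In particular $F^{[a]}$ does not depend on the representative $\varphi$.

\subsection{Filtered stacky fans}

\begin{defn}\label{def:fsf}
A \emph{filtered stacky fan} consists of a homomorphism $\pi:\Gamma\to T$ from a finite group scheme to a torus, a simplicial fan $\Sigma$ in $N_\qq$ with rays $\rho_1,\dots,\rho_n$, nonzero vectors $b_i\in\rho_i$, and ray data $\delta_i=(F_i,\varphi_i)$, such that:
\begin{enumerate}
\item[(S1)] for all $u\in M$, we have $\pi^*u\in F_i^0$ and $\varphi_i^*\pi^*u=u(b_i)\bmod\zz$;
\item[(S2)] for each cone $\sigma$ and all rational numbers $a_i$, the filtrations $F_i^{[a_i]}$ with $\rho_i\subset\sigma$ have a common adapted basis.
\end{enumerate}
\end{defn}

Fix $e$ such that all $\varphi_i$ factor through $\mu_e$. Then $F_i^{[a]}$ depends only on $\lfloor ea\rfloor$, and $F_i^{[a+1]}$ is its shift by $1$. So (S2) is a finite set of conditions. It is automatic for cones of dimension at most two, since any two filtrations have a common adapted basis.

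The following theorem gives parts (1) and (2) of Theorem \ref{thm:I}.

\begin{thm}\label{thm:smooth}
Restriction of the tensor fan to its rays is an equivalence between the groupoid of smooth weakly toric stacks with finite diagonal and the groupoid of filtered stacky fans. Each such stack is the quotient of a smooth quasi-affine variety by some $\GL_r$.
\end{thm}

\begin{proof}
Let $\XX$ be weakly toric with finite diagonal. By Proposition \ref{prop:sep}, $\Sigma$ is a fan and the charts $\YY_\sigma$ are open in $\YY$. Proposition \ref{prop:ray} gives pairs $(b_i,\delta_i)$, and (T4) on the rays is (S1). Let $D_i\subset\YY$ be the prime divisor of $\rho_i$. Let $j$ be the inclusion into $\YY_\sigma$ of the union of the charts of faces of dimension at most one. Its complement has codimension at least two.

Suppose that $\sigma$ is simplicial. For $m$ sufficiently divisible, the lattice
\[
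L=\{u\in M_\sigma: m\,u(b_i)\in\zz\text{ for all }\rho_i\subset\sigma\}
\]
contains $L_\sigma$, and $U=U_{\sigma,L}$ is an affine space. The morphism $h:U\to\YY_\sigma$ is affine and surjective, with fibers of constant dimension. We have
\[
h_*\OO_U=\bigoplus_{u\in L}\EE_u,
\]
where $\EE_u$ is the direct image of $\LL_u$. Each $\EE_u$ is coherent, and $\EE_u=j_*j^*\EE_u$ because $U$ is normal. By Lemma \ref{lem:push}, its restriction to $\YY_{\rho_i}$ is $\OO(\Gamma)$ with the filtration $F_i^{[u(b_i)]}$.

\emph{Necessity.} Let $\XX$ be smooth. The weights of the line bundles $\OO(D_i)$ on $\sigma$ are linear forms dual to the vectors $b_i\in\sigma$, so $\sigma$ is simplicial. The morphism $h$ is flat, since it has equidimensional fibers and smooth source and target. Hence every $\EE_u$ is a vector bundle, and a splitting of $\omega(\EE_u)$ gives a common adapted basis. Varying $m$ and $u$ gives (S2).

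\emph{Uniqueness.} We claim that, for smooth $\YY_\sigma$,
\begin{equation}\label{eq:C}
\C_\sigma=\{V\in\Rep_\sigma(\Gamma): V|_{\rho_i}\in\C_{\rho_i}\text{ for all }\rho_i\subset\sigma\}.
\end{equation}
An object $V$ on the right defines a vector bundle $\EE^\circ$ on the source of $j$. By flat base change and normality of $U$, the sheaf $h^*j_*\EE^\circ$ is the bundle $U\times V$. So $j_*\EE^\circ$ is a vector bundle, and it corresponds to $V$. This proves \eqref{eq:C}. By Theorem \ref{thm:main}, isomorphisms of smooth stacks are therefore the same as isomorphisms of filtered stacky fans.

\emph{Existence.} Take a filtered stacky fan. For $a\in\qq^n$, let $E_a$ be $\OO(\Gamma)$ with the filtration $F_i^{[a_i]}$ at $b_i$. Let $\ell_i$ be the trivial representation with weight $1$ at $b_i$ and weight $0$ on the other rays. Since $\Sigma$ is simplicial and (S2) holds, these define objects of every $\Rep_\sigma(\Gamma)$. Put
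\[
V=\bigoplus_i\ell_i\ \oplus\bigoplus_{a\in\{0,\,1/e,\,\dots,\,(e-1)/e\}^n}E_a,\qquad \C_\sigma=\langle V|_\sigma\rangle .
\]
This is a tensor fan with trivial torus; let $\YY$ be its orbit stack. By \eqref{eq:embed}, $\C_{\rho_i}$ is the category attached to $(b_i,\delta_i)$.

Every $E_a$ lies in $\C_\sigma$, since it is a summand of $V$ twisted by powers of the $\ell_i$. If $a_i=u(b_i)$ for all $\rho_i\subset\sigma$, then $j^*\EE_u=j^*E_a$, and hence $\EE_u=E_a$. So all $\EE_u$ are locally free and $h$ is faithfully flat. It follows that $\YY$ is smooth. Now (S1) and \eqref{eq:C} give (T4), and we obtain the required stack $\XX$.

\emph{Global quotient.} The object $V$ defines a vector bundle on all of $\YY$. Let $Z$ be the frame bundle of its pullback to $\XX$. The part $Z_\sigma$ over $\YY_\sigma$ is a $T$-torsor over $Z(V|_\sigma)$, hence affine. It is the nonvanishing locus of the canonical section of $\bigotimes_{\rho_i\not\subset\sigma}\ell_i$. This line bundle is a summand of a tensor power of $V$, which is trivial on $Z$. The coordinates of these sections are global functions whose nonvanishing loci are affine and cover $Z$. So $Z$ is quasi-affine, and $\XX=[Z/\GL(V)]$.
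\end{proof}

\subsection{Deligne--Mumford stacks and tame stacks}
If $F_i$ is trivial, (R2) says that $\varphi_i$ is central. If all $F_i$ are trivial, (S2) holds, as one sees from a basis of common eigenvectors of the $\varphi_i$. In that case put
\[
H=(\Gamma\times\Gm^n)\Big/\Bigl\{\Bigl(\prod_i\varphi_i(\zeta_i)^{-1},\zeta\Bigr):\zeta\in\mu_e^n\Bigr\}.
\]
Let $Z_\Sigma\subset\aaa^n$ be the set of points whose vanishing coordinates index the rays of a cone. The group $H$ acts on it by $(\gamma,t)\cdot x=(t_i^ex_i)_i$. By (S1), we have $eb_i\in N$, and $(\gamma,t)\mapsto\pi(\gamma)\prod_i(eb_i)(t_i)$ defines a homomorphism $H\to T$.

\begin{prop}\label{prop:tame}
Let $\XX$ be smooth and weakly toric with finite diagonal. If the stabilizer of a general point over $D_i$ has diagonalizable identity component, then $F_i$ is trivial. If all $F_i$ are trivial, then $[\XX/T]\cong[Z_\Sigma/H]$ over $\B T$.
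\end{prop}

\begin{proof}
Use the notation $G,\kappa,z_0$ from the proof of Proposition \ref{prop:ray}, with $\kappa=\lambda\circ\nu$. Let $H_0\subset G$ be the stabilizer of $z_0$. Then $K=\ker(H_0\to T)$ is the stabilizer in $\XX$. Conjugation by $\kappa$ is trivial on the diagonalizable group $K^0$ and on the \'etale group $K_{\rm red}$, hence on $K$. For any point $\eta$ of $H_0$ with values in a $k$-algebra, $t\mapsto[\kappa(t),\eta]$ is then a homomorphism from $\Gm$ to the finite group $K$, so it is trivial. Thus $\kappa$ is central in $H_0$.

By \eqref{eq:F}, the closure in $G\times\aaa^1$ of the family $\kappa(t)\Gamma\kappa(t)^{-1}$ is the spectrum of the Rees algebra of $F_i$. Its special fiber $\Spec\gr\OO(\Gamma)$ lies in $H_0$, and its grading comes from conjugation by $\kappa$. So $F_i$ is trivial.

For the second claim, $[Z_\Sigma/H]$ is a smooth orbit stack with group $\Gamma$. Put $K'=\ker(\Gm^n\to H)$. The $e$-th power map induces a finite morphism $[(Z_\Sigma/K')/(\Gm^n/K')]\to[Z_\Sigma/H]$, which is its canonical Artin fan. So its complex is $\Sigma$, with vectors $b_i$. On the $i$-th ray, the filtration of a representation of $H$ is split by the $i$-th factor $\Gm$. This factor is central and restricts to $\varphi_i$ on $\mu_e$. So the ray datum is $\varphi_i$ with the trivial filtration, and Theorem \ref{thm:smooth} applies.
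\end{proof}

The hypothesis holds for Deligne--Mumford stacks and for tame stacks. Over $\mathbb C$, the data on a ray thus reduce to $b_i$ and a central element $\gamma_i$ of an arbitrary finite group $\Gamma$, subject to $\pi(\gamma_i)=\exp(2\pi\sqrt{-1}\,b_i)$.

Now let $\XX$ be a toric Deligne--Mumford stack in the sense of \cite{FMN}, with stacky torus $T\times\B\Gamma$ and $\Gamma=\prod_{j=1}^\ell\mu_{r_j}$. Restrict the action to $T$. Then $\pi$ is trivial, $b_i\in N$, and $\varphi_i$ is given by classes $c_{ij}/r_j\in\qq/\zz$. If the rays span $N_\qq$, the elements $(b_i,(c_{ij})_j)\in N\oplus\bigoplus_j\zz/r_j$ form a stacky fan, and $\XX=[Z_\Sigma/\ker(H\to T)]$. The character group of $H$ is
\[
\{(\xi,a)\in\Hom(\Gamma,\Gm)\times\qq^n: a_i\equiv\varphi_i^*\xi\bmod\zz\}.
\]
The map $(m,y)\mapsto\bigl(-y,(m_i-\sum_jc_{ij}y_j/r_j)_i\bigr)$ identifies its quotient by $M$ with the cokernel of
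\[
M\oplus\zz^\ell\to\zz^n\oplus\zz^\ell,\qquad (u,y)\mapsto\Bigl(\bigl(u(b_i)+\textstyle\sum_jc_{ij}y_j\bigr)_i,\ (r_jy_j)_j\Bigr).
\]
This cokernel is the character group used in \cite{BCS}, and the weights of the coordinates agree. This completes the proof of Theorem \ref{thm:I}.

\subsection{Examples}
Assume that $k$ has characteristic $p>0$.

\begin{exmp}
For $\XX=[\pp^1/\alpha_p]$ we have $\YY=[\pp^1/(\alpha_p\rtimes\Gm)]$. The stabilizer of the point $1$ is $\Gamma=\{(1-t,t)\}\cong\mu_p$. At $0$ the filtration is trivial and $b=1/p$. At $\infty$ we have $b=-1$, the homomorphism $\varphi$ is trivial, and $(t-1)^i$ has weight $i$ for $0\le i<p$.
\end{exmp}

\begin{exmp}[A family of orbifolds]\label{ex:moduli}
Let $\Gamma=\mu_p^2\subset T=\Gm^2$, put $x_i=t_i-1\in\OO(\Gamma)$, and let $\mathfrak m=(x_1,x_2)$. For $c\in k$ put $s=x_2-cx_1$. Define $F_c$ by giving $x_1^is^j$ the weight $i+2j$, for $0\le i,j<p$. The comultiplication is
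\[
x_i\mapsto x_i\otimes1+1\otimes x_i+x_i\otimes x_i,\qquad
s\mapsto s\otimes1+1\otimes s+x_2\otimes x_2-c\,x_1\otimes x_1,
\]
and the antipode is $-1$ on $\mathfrak m/\mathfrak m^2$. So $F_c$ and the trivial $\varphi$ form a ray datum. The subspace $F_c^2=ks+\mathfrak m^2$ determines $c$.

Take the fan of $\pp^2$ with its primitive vectors, and the filtrations $F_{c_1},F_{c_2},F_{c_3}$. Conditions (S1) and (S2) hold. We obtain smooth proper stacks $\XX_{\mathbf c}$, $\mathbf c\in k^3$, with trivial generic stabilizer and coarse space $\pp^2$. By Proposition \ref{prop:tame}, their locus of nontrivial stabilizers is the toric boundary.

An isomorphism of stacks $\XX_{\mathbf c}\to\XX_{\mathbf c'}$ preserves this locus. After a translation it therefore induces a permutation of the coordinates of $\pp^2$. By Lemma \ref{lem:ext}(a) it is then equivariant for the corresponding automorphism of $T$. By Theorem \ref{thm:smooth}, each isomorphism class of stacks contains at most six members of the family.
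\end{exmp}

\begin{exmp}[An obstruction in dimension three]
Embed the same $\Gamma$ in $\Gm^3$, and put $F_{c_1},F_{c_2},F_{c_3}$, with distinct $c_i$, on the primitive vectors of the positive octant. The subspaces $F^2_{c_i}$ give three distinct lines in the plane $\mathfrak m/\mathfrak m^2$, so (S2) fails for the octant. It holds for the proper faces. We obtain a smooth orbifold with coarse space $\aaa^3\setminus\{0\}$ which has no smooth separated weakly toric extension over $\aaa^3$.
\end{exmp}

\end{document}
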